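# Completeness and stability for one-dimensional anyons with δ-function and derivative δ-function potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bethe ansatz is complete for $N$ anyons on a ring with δ-function and derivative δ-function interactions, for all $N$ and all real couplings. Outside a countable set of δ-function couplings, the admissible solutions of the Bethe ansatz equations, complex ones included, correspond one-to-one to an orthogonal basis of eigenstates. The result includes the attractive Lieb–Liniger gas on a ring. We also determine exactly when the energy is bounded below. For effective derivative coupling $\epsilon$, the threshold is $N\arctan|\epsilon|=\pi/2$ for the full hamiltonian and $N\arctan|\epsilon|=\pi$ at fixed total momentum. No δ-function repulsion can move either threshold.

## 1. Introduction

In one dimension, anyons are particles whose wavefunction gains a fixed phase when two of them pass each other. Kundu's anyonic version [1] of the Lieb–Liniger gas [2] is the basic solvable example [3, 4]. One-dimensional anyons [5] and current–density interactions [6] have now both been realized with cold atoms.

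Batchelor, Guan and Kundu [7] added a derivative δ-function potential to the anyon gas. They derived the Bethe ansatz equations (BAE) and examined a solution with real roots at weak and strong coupling. The bosonic model on the line goes back to Gutkin [8] and to Shnirman, Malomed and Ben-Jacob [9]. Basu-Mallick, Bhattacharyya and Sen [10] classified its $N$-body bound states for a purely derivative interaction. Stouten et al [11] studied the BAE of a related two-parameter family. These works construct eigenstates, but do not show that the construction gives all states on a ring, or that a ground state exists.

For a purely repulsive δ-function potential on a ring, completeness was proved by Dorlas [12], and revisited and extended by van Diejen [13] and Emsiz [14]. Those proofs use the convexity of the Yang–Yang action, and all the roots are real. The attractive gas is understood on the line [15]. On the ring its completeness is stated as an open problem in [13], and we know of no later solution. Nor do we know of a completeness theorem on the ring with a nonzero derivative coupling.

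Here we settle both questions for all values of the parameters. Theorem 1 gives completeness and self-adjointness, even where the energy is unbounded below. Theorem 2 gives necessary and sufficient conditions for stability, together with two-sided bounds on the lowest energy at each momentum.

The completeness proof passes through the XXZ chain. Lattice approximations were used in [12, 13] to prove orthogonality, and the Lieb–Liniger limit of the XXZ chain is well known [16]. We take the limit around a nonzero magnon momentum, the spin-helix momentum of [17], and this produces the derivative coupling. The main new step is an estimate which carries completeness through the limit without any knowledge of where the roots lie.

## 2. The model

With $\hbar=2m=1$, the hamiltonian of [7] for $N\ge2$ anyons on a ring of length $L$ is

$$H=-\sum_{j=1}^N\partial_j^2+2\sum_{j<l}\delta(x_j-x_l)\,[c_0+i\epsilon_0(\partial_j+\partial_l)].\tag{1}$$

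The statistical parameter $\kappa$, with $\cos(\kappa/2)\ne0$, enters through

$$c=\frac{c_0}{\cos(\kappa/2)},\qquad \epsilon=\frac{\epsilon_0}{\cos(\kappa/2)},\qquad \omega=e^{i\kappa(N-1)}.\tag{2}$$

Our $c,\epsilon$ are the $c',\epsilon'$ of [7]. We allow any real $c,\epsilon$ and any $\omega$ with $|\omega|=1$, which also covers other conventions for the anyonic boundary condition [4]. We put $\eta=\arctan\epsilon$ and $n=N/L$.

In the ordered region $x_1\le\dots\le x_N\le x_1+L$, the hamiltonian acts as $-\sum_j\partial_j^2$, subject to

$$(\partial_{j+1}-\partial_j)\psi=[c+i\epsilon(\partial_j+\partial_{j+1})]\psi\quad\text{at }x_{j+1}=x_j,\tag{3}$$

$$\psi(x_2,\dots,x_N,x_1+L)=\omega\,\psi(x_1,\dots,x_N).\tag{4}$$

These are the conditions that give the scattering relation and the BAE of [7], and we take them as the definition of the model. Together they imply (3) also for $j=N$, with $x_{N+1}=x_1+L$. Indices are understood cyclically.

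Let $\mathcal D$ be the space of smooth functions on the closed ordered region that satisfy (3) and (4). The Hilbert space is $L^2(\Omega)$, where $\Omega=\{0<x_1<\dots<x_N<L\}$ is a fundamental domain for (4).

The total momentum $P$ is conserved and satisfies $e^{iPL}=\omega^N$. A state of momentum $P$ has the form $\psi=e^{iP\sum_jx_j/N}\varphi(y)$. The gaps $y_j=x_{j+1}-x_j$ range over the simplex $\Sigma=\{y_j\ge0,\ \sum_jy_j=L\}$, and (4) becomes

$$\varphi(y_2,\dots,y_N,y_1)=\omega e^{-iPL/N}\varphi(y).\tag{5}$$

The function $\varphi$ obeys (3) with $c$ replaced by

$$c_P=c-2\epsilon P/N.$$

The derivative interaction can be absorbed into the kinetic term. Define the hermitian circulant matrix

$$G=1+i\epsilon B,\qquad B_{jl}=\operatorname{sgn}(l-j)-\frac{2(l-j)}{N}.$$

The real antisymmetric matrix $B$ has zero row sums, and $B_{j+1,l}-B_{jl}=2/N-\delta_{lj}-\delta_{l,j+1}$. Hence, whenever $\sum_jw_j=0$,

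$$(Gw)_{j+1}-(Gw)_j=(1-i\epsilon)w_{j+1}-(1+i\epsilon)w_j.\tag{6}$$

The constant vector has eigenvalue $1$. By (6), the vectors $w_j=e^{2\pi ijm/N}$ have eigenvalues

$$1-\epsilon\cot(\pi m/N),\qquad m=1,\dots,N-1.\tag{7}$$

Thus $G$ is positive definite exactly when $N|\eta|<\pi$.

Write $\nabla=(\partial_1,\dots,\partial_N)$, and let $\Sigma_j$ be the face $y_j=0$ with the measure $\delta(y_j)\,dy$. By (6), the contact condition reads

$$\mathcal B_j\varphi:=(G\nabla\varphi)_{j+1}-(G\nabla\varphi)_j-c_P\varphi=0\quad\text{on }\Sigma_j.$$

Gauss's theorem takes the form

$$\int_\Sigma\partial_jg=\int_{\Sigma_j}g-\int_{\Sigma_{j-1}}g.\tag{8}$$

Since $B$ is antisymmetric, $\nabla\cdot G\nabla=\nabla^2$. Integration by parts therefore gives

$$-\int_\Sigma\bar\varphi\,\nabla^2\varphi=q(\varphi):=\int_\Sigma\overline{\nabla\varphi}\cdot G\nabla\varphi+c_P\sum_{j=1}^N\int_{\Sigma_j}|\varphi|^2.\tag{9}$$

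The energy of $\psi$ is $P^2/N+q(\varphi)/\|\varphi\|^2$, where the norm is that of $L^2(\Sigma)$. This is real in each momentum sector, so $H$ is symmetric on $\mathcal D$.

## 3. Bethe ansatz

Put $D_j=-i\partial_j$ and

$$f(u,v)=u-v+i[c-\epsilon(u+v)],\qquad S(u,v)=-\frac{f(u,v)}{f(v,u)}.$$

Condition (3) says that $f(D_{j+1},D_j)\psi=0$ at $x_{j+1}=x_j$. It is satisfied by

$$\psi_k(x)=\sum_{\sigma\in S_N}\operatorname{sgn}\sigma\prod_{j<l}f(k_{\sigma j},k_{\sigma l})\;e^{i\sum_jk_{\sigma j}x_j},\tag{10}$$

because $f(D_{j+1},D_j)\psi_k$ is antisymmetric in $x_j,x_{j+1}$. Condition (4) then leads to the BAE of [7],

$$e^{ik_jL}=\omega\prod_{l\ne j}S(k_j,k_l),\qquad j=1,\dots,N.\tag{11}$$

We call $k\in\mathbb C^N$ *admissible* if $k_j\ne k_l$ and $f(k_j,k_l)\ne0$ for all $j\ne l$.

Roots can collide at special couplings, so we need a definition that survives such collisions. Let $e_r$ be the elementary symmetric polynomials. A *Bethe state* with roots $k$ is a nonzero entire function that satisfies (3), (4) and

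$$e_r(D_1,\dots,D_N)\psi=e_r(k)\psi,\qquad r=1,\dots,N.\tag{12}$$

It has momentum $\sum_jk_j$ and energy $\sum_jk_j^2$. With $Q(u)=\prod_l(u-k_l)$, equation (12) gives

$$Q(D_j)\psi=\prod_l(D_j-D_l)\psi=0\quad\text{for every }j.\tag{13}$$

So $\psi$ is a combination of the plane waves in (10) with polynomial coefficients, and these are constant if the roots are distinct. If $k$ is admissible, (3) fixes the ratios of the coefficients. Then $\psi$ is a multiple of $\psi_k$, and (11) holds.

**Theorem 1.** *Let $N\ge2$, $L>0$, $c,\epsilon\in\mathbb R$ and $|\omega|=1$.*

*(i) $L^2(\Omega)$ has an orthonormal basis $\{\psi_\alpha\}$ of Bethe states. In particular, $H$ is essentially self-adjoint on $\mathcal D$ and has pure point spectrum.*

*(ii) For every admissible solution $k$ of (11), $\psi_k$ is a multiple of one of the $\psi_\alpha$. The set $\{k_1,\dots,k_N\}$ is invariant under complex conjugation.*

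*(iii) Fix $N,L,\epsilon,\omega$. For all $c$ outside a countable set, every $\psi_\alpha$ has admissible roots. The functions (10), one for each admissible solution of (11) up to permutation, then form an orthogonal basis of $L^2(\Omega)$.*

### 3.1. The lattice model

Let $M>2N$ be prime, and put $h=L/M$. Consider functions on $\{x\in h\mathbb Z^N:x_1<\dots<x_N<x_1+L\}$ that obey (4) with a phase $\omega_M$. They form a space of dimension $\binom MN$, with inner product

$$\langle\psi,\psi'\rangle_M=h^N\sum_{0\le x_1<\dots<x_N<L}\overline{\psi(x)}\,\psi'(x).$$

Let $T_j$ shift $x_j$ by $h$, and let $\mathcal N$ count the pairs of particles on neighbouring sites of the ring. The twisted XXZ hamiltonian

$$H_M=\sum_j\left(e^{i\eta}T_j+e^{-i\eta}T_j^{-1}\right)+2\Delta\,\mathcal N,$$

with hops onto occupied sites omitted, is hermitian for real $\Delta$.

A superposition of plane waves with permuted momenta that obeys the twisted periodicity solves the eigenvalue equation if

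$$\left(e^{i\eta}T_jT_{j+1}+e^{-i\eta}-2\Delta T_{j+1}\right)\psi=0\quad\text{at }x_{j+1}=x_j.$$

This is the condition $f_M(D_{j+1},D_j)\psi=0$, where

$$f_M(u,v)=\frac{i}{h\cos\eta}\left[e^{i\eta}e^{ih(u+v)}+e^{-i\eta}-2\Delta e^{ihu}\right].$$

The lattice wavefunctions and BAE are therefore (10) and (11) with $f_M,\omega_M$ in place of $f,\omega$. The eigenvalue is $\sum_j2\cos(hk_j+\eta)$. We choose $-\pi<h\operatorname{Re}k_j\le\pi$ and regard the wavefunctions as entire functions of $x$.

Now set

$$\Delta=(1-\tfrac12hc_M)\cos\eta.$$

If $c_M\to c$ as $M\to\infty$, Taylor expansion gives

$$f_M(u,v)=u-v+i[c_M-\epsilon(u+v)]+O(h)\longrightarrow f(u,v),\tag{14}$$

locally uniformly on $\mathbb C^2$.

Completeness of the XXZ Bethe ansatz for generic parameters is known in several forms (see, e.g., [18]). We prove the version that we need.

**Lemma 1.** *One can choose a real $c_M$ and a phase $\omega_M$ within $1/M$ of $c$ and $\omega$ such that $H_M$ has simple spectrum and an eigenbasis of Bethe wavefunctions with admissible roots.*

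*Proof.* Write $z_j=e^{ihk_j}$. At $\Delta=0$ the function $f_M$ is symmetric, and the BAE reduce to $z_j^M=(-1)^{N-1}\omega_M$. Their solutions with distinct roots are

$$\{z_j\}=\{\xi e^{2\pi im/M}:m\in I\},$$

where $\xi^M=(-1)^{N-1}\omega_M$ and $I$ is an $N$-element subset of $\mathbb Z/M$. They are admissible provided $e^{2iM\eta}\omega_M^2\ne-1$. Their wavefunctions are nonzero Slater determinants, with eigenvalues $2\operatorname{Re}(e^{i\eta}\xi s_I)$, where $s_I=\sum_{m\in I}e^{2\pi im/M}$.

Since $M$ is prime, every rational linear relation among the $M$th roots of unity has all its coefficients equal. Hence the $s_I$ are distinct, and so are the eigenvalues for all but finitely many $\omega_M$. Fix a suitable $\omega_M$ near $\omega$. The discriminant of the characteristic polynomial of $H_M$ is then a nonzero polynomial in $\Delta$.

The Jacobian of the BAE at $\Delta=0$ is diagonal and invertible. So for all small complex $\Delta$ there are $\binom MN$ admissible solutions whose wavefunctions are linearly independent on the lattice. The set of $\Delta\in\mathbb C$ with this property is the projection of a set defined by polynomial equations and inequations. By Chevalley's theorem it is constructible, so it is finite or has finite complement. It contains a disc, so its complement is finite. Thus only finitely many values of $c_M$ must be avoided. ∎

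### 3.2. The continuum limit

**Lemma 2.** *Consider a sequence of entire solutions of (12) with bounded roots. Suppose that they are normalized in $L^2(\Omega)$, or in the norms $\|\cdot\|_M$ with $M\to\infty$. Then along a subsequence the roots converge and the functions converge locally uniformly on $\mathbb C^N$.*

*Proof.* Pass to a subsequence along which the roots converge. Let $Y_0,\dots,Y_{N-1}$ solve $Q(-i\,d/dx)Y=0$ with $Y_a^{(b)}(0)=\delta_{ab}$. These entire functions depend continuously on $Q$, including where roots coincide.

By (13), each member of the sequence is a linear combination of the $N^N$ products $Y_{a_1}(x_1)\cdots Y_{a_N}(x_N)$. For either kind of norm, the Gram matrix of these products converges to the $L^2(\Omega)$ Gram matrix for the limiting $Q$. That matrix is positive definite, because the products are analytic and linearly independent. The coefficients are therefore bounded, and a further subsequence converges. ∎

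*Proof of Theorem 1(i).* Let $\psi_{M,\alpha}$ be the orthonormal basis of Lemma 1. To its roots attach

$$\lambda_j=\frac{e^{ihk_j}-1}{ih},\qquad \Lambda_{M,\alpha}=\sum_{r=1}^N|e_r(\lambda)|^2,$$

and order the basis so that $\Lambda_{M,\alpha}$ is nondecreasing in $\alpha$. A bound on $\Lambda_{M,\alpha}$ bounds the $\lambda_j$, and hence bounds the $k_j$ uniformly for large $M$.

Let $g\in C_c^\infty(\Omega)$ and $d_j=(T_j-1)/(ih)$. Then $e_r(d)\psi_{M,\alpha}=e_r(\lambda)\psi_{M,\alpha}$. For small $h$, summation by parts produces no boundary terms, so

$$e_r(\lambda)\langle g,\psi_{M,\alpha}\rangle_M=\langle e_r(d^*)g,\psi_{M,\alpha}\rangle_M,$$

where $d_j^*$ is the adjoint difference operator on $h\mathbb Z^N$. Parseval's identity on the lattice now gives

$$\sum_\alpha\Lambda_{M,\alpha}\,|\langle g,\psi_{M,\alpha}\rangle_M|^2=\sum_{r=1}^N\|e_r(d^*)g\|_M^2\le C_g.\tag{15}$$

The constant $C_g$ is independent of $M$, because difference quotients of $g$ are bounded by its derivatives. This estimate prevents weight from escaping to large roots, whether real or complex.

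By Lemma 2 and a diagonal argument, we can choose a subsequence of primes along which $\Lambda_{M,\alpha}\to\Lambda_\alpha\in[0,\infty]$ for each $\alpha$. We can also arrange that, whenever $\Lambda_\alpha<\infty$, the roots converge and $\psi_{M,\alpha}\to\psi_\alpha$ locally uniformly.

The lattice inner products are Riemann sums, so these $\psi_\alpha$ are orthonormal in $L^2(\Omega)$. All derivatives converge locally uniformly. Hence (4) and (12) pass to the limit, and so does (3), by the expansion in (14). Each $\psi_\alpha$ is thus a Bethe state, and its roots satisfy $\sum_r|e_r(k)|^2=\Lambda_\alpha$.

Fix $R>0$. Only finitely many $\alpha$, say $\alpha\le m$, have $\Lambda_\alpha\le R$. Otherwise Lemma 2 would give a convergent subsequence of an orthonormal sequence. For large $M$ we then have $\Lambda_{M,\alpha}>R$ for all $\alpha>m$, and (15) gives

$$\sum_{\alpha\le m}|\langle g,\psi_{M,\alpha}\rangle_M|^2\ge\|g\|_M^2-C_g/R.$$

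Letting $M\to\infty$ and then $R\to\infty$, we obtain $\sum_\alpha|\langle g,\psi_\alpha\rangle|^2\ge\|g\|^2$. So $g$ lies in the closed span of the $\psi_\alpha$. Since $C_c^\infty(\Omega)$ is dense, they form a basis.

Finally, a symmetric operator whose domain contains an orthonormal basis of eigenvectors is essentially self-adjoint. ∎

### 3.3. Solutions of the Bethe ansatz equations

To control degenerate solutions we use the following theorem of Ax [19]. *If $g_1,\dots,g_d$, with $d\ge1$, are holomorphic on a disc and linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(g_1,\dots,g_d,e^{g_1},\dots,e^{g_d})$ has transcendence degree at least $d+1$ over $\mathbb C$.*

**Lemma 3.** *Fix $\epsilon,\omega,L$. Let $s\mapsto(k(s),c(s))\in\mathbb C^{N+1}$ be a nonconstant holomorphic family of solutions of (11) on a disc, with $f(k_j,k_l)\ne0$ for $j\ne l$. Equal roots are allowed. Then the function $c$ is transcendental over the field $\mathbb K=\mathbb C(k_1,\dots,k_N)$.*

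*Proof.* Let $d$ be the dimension of the $\mathbb Q$-span of the functions $k_j$ modulo constants. If $d=0$, then $\mathbb K=\mathbb C$ and $c$ is nonconstant, which proves the claim.

If $d\ge1$, then $\mathbb K$ has transcendence degree at most $d$. By (11), the field $\mathbb K(c)$ contains every $e^{ik_jL}$. By Ax's theorem it has transcendence degree at least $d+1$. ∎

*Proof of Theorem 1(ii).* A complex analytic set of positive dimension contains a nonconstant holomorphic disc. Lemma 3 excludes such discs of solutions at constant $c$. So $k$ is an isolated solution of (11).

An isolated zero of a holomorphic map $\mathbb C^N\to\mathbb C^N$ has positive degree, and therefore persists under small uniform perturbations. By (14), there are lattice solutions $k^{(M)}\to k$. Their wavefunctions converge to $\psi_k\ne0$, so for large $M$ they are nonzero eigenvectors of $H_M$.

Since $H_M$ has simple spectrum, each of these eigenvectors is either orthogonal or proportional to $\psi_{M,\alpha}$. In the limit, $|\langle\psi_k,\psi_\alpha\rangle|$ equals $0$ or $\|\psi_k\|$. By (i), the second alternative occurs for exactly one $\alpha$.

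For the last assertion, note that

$$\overline{f_M(u,v)}=-e^{-ih(\bar u+\bar v)}f_M(\bar v,\bar u).$$

Thus $\overline{k^{(M)}}$ also solves the lattice BAE, with the same real eigenvalue. The two wavefunctions are proportional on the lattice. Hence $\psi_{\bar k}$ is proportional to $\psi_k$, and by (12) their roots agree. ∎

*Proof of Theorem 1(iii).* Let $k$ be the roots of some $\psi_\alpha$. We first derive a relation of Baxter's $TQ$ type. On the lattice, the entire function

$$e^{iuL}\prod_{l=1}^Nf_M(k_l^{(M)},u)+(-1)^N\omega_M\prod_{l=1}^Nf_M(u,k_l^{(M)})$$

vanishes at the $N$ distinct roots of $\psi_{M,\alpha}$. Its quotient by $\prod_l(u-k_l^{(M)})$ is entire, and converges locally uniformly by the maximum principle.

Put $t=e^{2i\eta}$ and define the affine map $\theta u=tu-ic/(1-i\epsilon)$. Then

$$f(v,u)=-(1-i\epsilon)(\theta u-v),\qquad f(u,v)=(1+i\epsilon)(\theta^{-1}u-v).$$

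In the limit we therefore have, counting multiplicities,

$$Q(u)\ \text{ divides }\ e^{iuL}Q(\theta u)+\omega t^NQ(\theta^{-1}u).\tag{16}$$

There are two ways in which admissibility can fail.

*Zeros of $f$.* Remove complete finite orbits of $\theta$ from the multiset of roots, one at a time, until none is left. This gives $Q=Q_0Q_1$, with degrees $N_0$ and $N_1$, where $Q_0$ collects the removed roots. Since $Q_0(\theta u)=t^{N_0}Q_0(u)$, the polynomial $Q_1$ satisfies (16) with $N_1$ and $\omega_1=\omega t^{-N_0}$ in place of $N$ and $\omega$.

Suppose that $a$ and $\theta a$ are both roots of $Q_1$. The forward orbit of $a$ must leave the set of roots, since otherwise it would be a complete finite orbit. So some root $b$ of $Q_1$ has $Q_1(\theta^{-1}b)=0$ and $Q_1(\theta b)\ne0$. This contradicts (16) for $Q_1$.

Hence $f$ is nonzero on all pairs of roots of $Q_1$, equal roots included. By (16), these roots satisfy (11) with $N_1$ and $\omega_1$. Multiplying those equations and using $S(u,v)S(v,u)=1$, we find that the sum $P_1$ of the roots of $Q_1$ obeys $e^{iP_1L}=\omega_1^{N_1}$.

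Now suppose that $N_0>0$. If $\epsilon=0$, then $\theta$ is translation by $-ic$, which forces $c=0$. If $\epsilon\ne0$, then $\theta$ is a nontrivial rotation about $c/(2\epsilon)$, so the roots of $Q_0$ sum to $N_0c/(2\epsilon)$. Comparison with $e^{iPL}=\omega^N$ gives

$$e^{iN_0cL/(2\epsilon)}=\left(\omega t^{N-N_0}\right)^{N_0}.\tag{17}$$

This holds for only countably many $c$. For all other $c$ we have $Q=Q_1$.

*Repeated roots.* Suppose that $Q=Q_1$ and, say, $k_1=k_2$. By (16), the function $e^{iuL}+\omega\prod_{l=1}^NS(u,k_l)$ has a multiple zero at $u=k_1$. Taking logarithmic derivatives of its two terms gives

$$iL=\sum_{l=1}^N\left[\frac{1-i\epsilon}{f(k_1,k_l)}+\frac{1+i\epsilon}{f(k_l,k_1)}\right].\tag{18}$$

In the open subset of $\mathbb C^{N+1}$ where all $f(k_j,k_l)\ne0$, equations (11) and (18) define an analytic set of pairs $(k,c)$.

If this set contained a nonconstant holomorphic disc, Lemma 3 would make (18) an identity between rational functions of an indeterminate $c$ over $\mathbb K$. That is impossible, because the right side vanishes at $c=\infty$ and the left side does not. So the set is discrete, and hence countable.

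Outside the resulting countable set of $c$, every $\psi_\alpha$ has admissible roots and is a multiple of (10). Together with (ii), this proves (iii). ∎

The exceptional set cannot be dispensed with. If $\epsilon\ne0$ and $e^{icL/(2\epsilon)}=\omega$, then $\exp(ic\sum_jx_j/2\epsilon)$ is a Bethe state whose roots all coincide. For $N|\eta|<\pi$, equation (9) shows that it is the unique lowest state of its momentum. It therefore belongs to the basis.

The orbits in $Q_0$ are continuum counterparts of the phantom roots [17] and exact complete strings [20] of the XXZ chain. The fixed point $c/(2\epsilon)$ is a non-interacting mode of the kind discussed in [11].

## 4. Ground state analysis

Let $E_0(P)$ be the infimum of the spectrum in the sector of momentum $P$. For $N|\eta|<\pi$ define

$$\Gamma=\frac{N}{4\epsilon^2}\,(1-N\epsilon\cot N\eta),\tag{19}$$

with the limiting value $N(N^2-1)/12$ at $\epsilon=0$.

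**Theorem 2.**

*(i) If $N|\eta|<\pi$, then for every allowed $P$,*

$$-2n^2\ \le\ E_0(P)-\frac{P^2}{N}+\Gamma\min(c_P,0)^2\ \le\ 4\pi^2Nn^2.\tag{20}$$

*(ii) If $N|\eta|=\pi$, then $E_0(P)$ is finite if and only if $c_P\ge0$. If $N|\eta|>\pi$, then $E_0(P)=-\infty$ for every $P$ and every $c$.*

*(iii) $H$ is bounded below if and only if $N|\eta|<\pi/2$, or $N|\eta|=\pi/2$ and $c\ge0$. For $N|\eta|<\pi/2$ it has a ground state.*

For $c_P<0$, the main term in (20) is the energy of an $N$-body bound state on the line. That energy is known for $\epsilon=0$ [21] and for $c=0$ [9, 10]. In the latter case its change of sign at $N|\eta|=\pi/2$ can be read from the formulas of [10]. The new content of the theorem is the matching lower bound, uniform in the couplings and the momentum, and the complete classification on the ring.

We first remove the contact condition from the variational problem.

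**Lemma 4.** *$E_0(P)=P^2/N+\inf q(\varphi)/\|\varphi\|^2$, where the infimum is over all nonzero $\varphi$ in the Sobolev space $H^1(\Sigma)$ that satisfy (5).*

*Proof.* By Theorem 1(i) and (9), the formula holds when the infimum is restricted to smooth functions satisfying the contact conditions. The form $q$ is continuous on $H^1(\Sigma)$, so it suffices to show that these functions are dense.

Faces of codimension two have zero capacity. Smooth functions vanishing near those faces are therefore dense in $H^1(\Sigma)$, and cyclic averaging imposes (5). For such a function $\varphi$, put

$$\varphi_\delta=\varphi-\tfrac12\sum_jy_j\,\beta(y_j/\delta)\,\mathcal B_j\varphi,$$

where $\beta$ is smooth, compactly supported and equal to $1$ near $0$.

For small $\delta$, the $j$th correction vanishes near every face other than $\Sigma_j$. On $\Sigma_j$ we have $\mathcal B_j(y_jg)=2g$ for any smooth $g$. Hence $\varphi_\delta$ satisfies (5) and all the contact conditions. The corrections have $H^1$ norm $O(\delta^{1/2})$. ∎

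Our trial functions will vanish outside the cube

$$\Pi=\{0\le y_l<1/n,\ l=1,\dots,N-1\}.$$

In $\Pi$ the gap $y_N$ is strictly the largest, so the $N$ cyclic images of $\Pi$ are disjoint. A trial function on $\Pi$ thus extends to one obeying (5), with the same quotient $q(\varphi)/\|\varphi\|^2$. We also use the identity

$$w\cdot x=-\sum_{l=1}^{N-1}(w_1+\dots+w_l)\,y_l\qquad\text{if }\sum_jw_j=0.\tag{21}$$

*Proof of Theorem 2(i).* Here $G$ is positive definite. Let $\rho_j=j-(N+1)/2$ and $w=c_PG^{-1}\rho$. By (6),

$$w_j=\frac{ic_P}{2\epsilon}\left(1-\frac{N\sin\eta}{\sin N\eta}\,e^{2i\eta\rho_j}\right),\tag{22}$$

with $w=c_P\rho$ at $\epsilon=0$. Indeed, this vector has zero sum, and the right side of (6) equals $c_P$ for $j=1,\dots,N-1$. Differentiating $\sum_je^{2i\eta\rho_j}=\sin N\eta/\sin\eta$ with respect to $\eta$, we find $\rho\cdot G^{-1}\rho=\Gamma$. In particular $\Gamma>0$.

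Suppose that $\varphi$ vanishes on $\Sigma_N$. By (8),

$$-\int_\Sigma\rho\cdot\nabla|\varphi|^2=\sum_{j<N}\int_{\Sigma_j}|\varphi|^2.$$

Completing the square then gives

$$q(\varphi)=\int_\Sigma\left|G^{1/2}(\nabla-w)\varphi\right|^2-\Gamma c_P^2\|\varphi\|^2.\tag{23}$$

By cyclic symmetry, $q(\varphi)\ge-\Gamma c_P^2\|\varphi\|^2$ whenever $\varphi$ vanishes on any one face.

For general $\varphi$ we use IMS localization [22] with $\chi_j=y_j/|y|$. These functions vanish on $\Sigma_j$ and satisfy

$$\sum_j\chi_j^2=1,\qquad \sum_j|\nabla\chi_j|^2\le\frac{2N}{|y|^2}\le2n^2.$$

Since $v\cdot Gv=|v|^2$ for real $v$,

$$q(\varphi)=\sum_jq(\chi_j\varphi)-\int_\Sigma\sum_j|\nabla\chi_j|^2|\varphi|^2\ \ge\ -(\Gamma c_P^2+2n^2)\|\varphi\|^2.$$

If $c_P\ge0$, we have directly $q\ge0$. This proves the lower bound in (20).

For the upper bound, note that any function $\chi$ of $y_1,\dots,y_{N-1}$ satisfies $|\nabla\chi|^2\le4\sum_l|\partial\chi/\partial y_l|^2$. If $c_P\ge0$, take $\varphi=\prod_{l<N}\sin(\pi ny_l)$ on $\Pi$. The boundary terms vanish, and the quotient is at most $4\pi^2(N-1)n^2$.

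If $c_P<0$, take $\varphi=\chi e^{w\cdot x}$ on $\Pi$, with $\chi=\prod_{l<N}\cos(\pi ny_l/2)$. By (22), $\operatorname{Re}w_j$ is odd in $\rho_j$ and has the sign of $c_P\rho_j$. Its partial sums are therefore positive. By (21), $|e^{w\cdot x}|^2$ is a product of decreasing functions of the gaps.

For any decreasing weight on $[0,1/n]$, the weighted integral of $\sin^2(\pi ny/2)$ is at most that of $\cos^2(\pi ny/2)$. Hence (23) gives

$$\frac{q(\varphi)}{\|\varphi\|^2}\le-\Gamma c_P^2+\pi^2(N-1)n^2.\qquad∎$$

*Proof of Theorem 2(ii).* Let $\zeta=e^{\pm2\pi i/N}$, with the sign of $\epsilon$, and now take $w_j=\zeta^{j-1}-\zeta^j$. By (7),

$$Gw=\mu w,\qquad \mu=1-|\epsilon|\cot(\pi/N).$$

The partial sums of $w$ are $1-\zeta^l$. Their real parts $a_l=1-\cos(2\pi l/N)$ are positive for $1\le l<N$, and sum to $N$.

Take $\varphi_s=\chi e^{s\,w\cdot x}$, where $\chi$ is smooth, is supported in $\Pi$, and equals $1$ near $y_1=\dots=y_{N-1}=0$. By (21), $|e^{s\,w\cdot x}|^2=\prod_le^{-2sa_ly_l}$. The cutoff contributes exponentially small terms as $s\to\infty$, and so

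$$\frac{q(\varphi_s)}{\|\varphi_s\|^2}=4N\sin^2(\pi/N)\,\mu s^2+2Nc_Ps+o(1).\tag{24}$$

If $N|\eta|>\pi$, then $\mu<0$ and (24) tends to $-\infty$. If $N|\eta|=\pi$, then $\mu=0$, and (24) tends to $-\infty$ when $c_P<0$. In the remaining case $N|\eta|=\pi$, $c_P\ge0$, the matrix $G$ is positive semidefinite and $q\ge0$. ∎

*Proof of Theorem 2(iii).* For $\epsilon=0$, boundedness follows at once from (20). For $\epsilon\ne0$, we have $c_P<0$ whenever $\epsilon P$ is large enough. So (ii) excludes $N|\eta|\ge\pi$.

For $0<N|\eta|<\pi$, equation (20) gives $E_0(P)=P^2/N+O(1)$ as $\epsilon P\to-\infty$. As $\epsilon P\to+\infty$, it gives

$$E_0(P)=\epsilon\cot(N\eta)\,P^2+\frac{4\Gamma c}{N}\,\epsilon P+O(1).$$

The coefficient of $P^2$ has the sign of $\pi/2-N|\eta|$. When it vanishes, the sign of $c$ decides. This proves the criterion.

If $N|\eta|<\pi/2$, then $E_0(P)\to\infty$ as $|P|\to\infty$. In each sector, positivity of $G$ and the trace inequality make the form norm equivalent to the $H^1$ norm. By Rellich's theorem each sector has discrete spectrum, so the infimum is attained. ∎

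In terms of the original parameters, the energy is unbounded below as soon as

$$|\epsilon_0|>|\cos(\kappa/2)|\tan\frac{\pi}{2N}.$$

For $N=45$ and $\kappa=0$, the values used in figure 1 of [7], the right side is $\tan2^\circ\approx0.035$. The stable window closes as the statistics approaches the fermionic point.

The real-root solutions studied in [7] remain exact eigenstates beyond this threshold, but they cannot be ground states there. For $N|\eta|>\pi$ they are not even lowest among the states of the same momentum. In particular, at fixed $\epsilon\ne0$ the model has no ground state for large $N$, however strong the repulsion.

## 5. Concluding remarks

The Bethe ansatz gives the whole spectrum of the anyon gas with δ-function and derivative δ-function interactions. It defines a unique unitary dynamics at every coupling, including those at which the energy has no lower bound. Setting $\epsilon=0$, $\omega=1$ and $c<0$ in Theorem 1 answers the completeness question for the attractive Bose gas on a ring raised in [13]. General $\omega$ covers the attractive anyon gas, whose bound states were recently studied in [23].

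The two stability thresholds have classical counterparts. In the equation $i\Psi_t=-\Psi_{xx}+4i\epsilon|\Psi|^2\Psi_x$, the rescaled mass is $4|\epsilon|N$. For small $\epsilon$, our thresholds correspond to masses $2\pi$ and $4\pi$. These are the bounds in the global existence theorems of Hayashi and Ozawa [24], who use conservation of mass and energy, and of Wu [25], who also uses momentum. Theorem 2 gives their exact quantum form, with $\epsilon$ replaced by $\arctan\epsilon$.

Our proof does not label the states by quantum numbers or establish a string hypothesis. It also leaves open whether the exceptional couplings in Theorem 1(iii) can accumulate.
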